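\documentclass{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\def\Z{\mathbb{Z}}
\def\T{\mathrm{T}}
\def\cp{\mathbin{\square}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{On the existence of supermagic labelings of products of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with $q$ edges is supermagic if its edges can be labeled bijectively with $1,\ldots,q$ so that the labels around every vertex have the same sum. In 2000 Ivan\v{c}o conjectured that the Cartesian product $C_m\cp C_n$ of two cycles is always supermagic. This was known when $m$ and $n$ have the same parity and a common factor.

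We adapt to graphs the shiftable blocks used in the construction of integer Heffter arrays, and obtain the following results.
(a) Ivan\v{c}o's conjecture holds for all $m,n\geq 3$.
(b) The Cartesian product of any $d\geq 2$ cycles is supermagic.
(c) The Cartesian product of any two regular graphs of the same positive even degree is supermagic.
\end{abstract}

\keywords{Supermagic graph; Cartesian product of cycles; shiftable block; Heffter array}
\subjclass[2020]{05C78; 05B20}

\maketitle

\section{Introduction}

Supermagic graphs were introduced by Stewart \cite{St} and generalize magic squares, which correspond to the graphs $K_{n,n}$. We recall the definition in the form that is customary for regular graphs.

\begin{defi}
A \emph{supermagic labeling} of a graph $G$ with $q$ edges is a bijection $f:E(G)\to\{1,\ldots,q\}$ such that the sum of the labels of the edges incident with a vertex does not depend on the vertex. A graph having such a labeling is called \emph{supermagic}.
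\end{defi}

We write $\T(m,n)$ for the toroidal grid $C_m\cp C_n$, where $m,n\geq 3$. In \cite{Iv} Ivan\v{c}o proved that $\T(m,n)$ is supermagic when $m=n$ and when $m$ and $n$ are both even, and he conjectured that it is supermagic for all $m$ and $n$. Froncek \cite{Fr} settled the case where $m$ and $n$ are odd and $\gcd(m,n)>1$. He stated the two remaining cases, namely $m,n$ of different parity and $m,n$ odd and coprime, as an open problem. In these cases he reports only labelings of $\T(3,4)$, $\T(3,5)$ and $\T(3,6)$, found by Michna with a computer.

More is known when the labels are taken in a group. There is a $\Z_{2mn}$-valued supermagic labeling of every $\T(m,n)$, see \cite{FM}, and for $m,n$ odd any abelian group of order $2mn$ can be used, see \cite{FPS}. These results do not give labelings with constant sum in $\Z$.

In this paper we prove the conjecture and extend it to any number of factors.

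\begin{thm}\label{main}
The following graphs are supermagic.
\begin{itemize}
\item[(1)] The graph $\T(m,n)$, for all $m,n\geq 3$. More generally, every disjoint union of such graphs, of equal or different sizes.
\item[(2)] The graph $C_{n_1}\cp\cdots\cp C_{n_d}$, for all $d\geq 2$ and all $n_1,\ldots,n_d\geq 3$.
\end{itemize}
\end{thm}

Our starting point is the method of Morini and Pellegrini \cite{MP} for integer relative Heffter arrays, which builds on the shiftable arrays of \cite{ABD,ADDY}. They use blocks having as many positive as negative entries in each line. The line sums of a block need not vanish, but they do not change when its support is translated. So one can first place the blocks so that these sums cancel, and then translate them so that they tile the required support. Our blocks are pairs of trails of equal length. When $m$ and $n$ are even we need only $4$-cycles, which play the role of the four-entry blocks $B_{a,b}$ of \cite{MP}. In the other cases we mostly use a single block that covers the whole graph.

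The device of labeling closed trails alternately with an increasing and a decreasing sequence, so that exceptional sums meet at one vertex, is also used in \cite{Fr}. There the trails are the $\gcd(m,n)$ diagonals of the torus. The new ingredient here is Lemma \ref{insert}, which adds two rows to the torus and tells how the lengths of the trails change. It reduces most cases to a linear equation in nonnegative integers.

The proof is constructive and occupies Sections \ref{ee}--\ref{more}. Item (1) follows from Propositions \ref{p:ee}, \ref{p:oo} and \ref{p:oe}, together with Lemma \ref{union}; item (2) is Proposition \ref{p:d}.

We also record a consequence. By Petersen's theorem, two $2r$-regular graphs $G$ and $H$ decompose into $2$-factors $G_1,\ldots,G_r$ and $H_1,\ldots,H_r$. Then $G\cp H$ decomposes into the spanning subgraphs $G_i\cp H_i$, each of which is a disjoint union of toroidal grids. Hence Theorem \ref{main} and Lemma \ref{union} give the following.

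\begin{cor}
If $G$ and $H$ are regular graphs of the same positive even degree, then $G\cp H$ is supermagic.
\end{cor}

\section{Notations}

All graphs are finite and simple. We write $[a,b]$ for the set of integers $x$ with $a\leq x\leq b$, and we put $\sigma_j=(-1)^j$. Signs are identified with $\pm1$.

The vertex set of $\T(m,n)$ is $\Z_m\times\Z_n$, and the vertex $(i,j)$ lies in row $i$ and column $j$. In small examples we write $ij$ for $(i,j)$. The $n$ edges joining row $i$ to row $i+1$ form the \emph{cut} $i$. The length of a trail $P$ is denoted by $|P|$.

It is convenient to center the labels. Let
$$I_q=\left\{-\tfrac{q-1}{2},\,-\tfrac{q-1}{2}+1,\,\ldots,\,\tfrac{q-1}{2}\right\},$$
which consists of half-integers when $q$ is even. The map $(x,y)\mapsto rx+y$ is a bijection from $I_q\times I_r$ onto $I_{qr}$. The \emph{weight} of a vertex is the sum of the labels of its edges.

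\begin{defi}
A \emph{zero-sum labeling} of a graph $G$ with $q$ edges is a bijection $g:E(G)\to I_q$ such that every vertex has weight $0$. It is \emph{shiftable} if $q$ is even and every vertex is incident with equally many positive and negative labels.
\end{defi}

Adding $\frac{q+1}{2}$ to all labels shows that a regular graph is supermagic if and only if it has a zero-sum labeling. For $x\geq0$, let $g\pm x$ be obtained from $g$ by increasing the absolute value of each label by $x$. If $g$ is shiftable, this does not change the weights.

The first part of the next lemma is a standard remark in this area, see \cite{Iv}.

\begin{lem}\label{union}
\begin{itemize}
\item[(1)] Let $G$ be the edge-disjoint union of regular spanning subgraphs $G_1,\ldots,G_r$. Suppose that each $G_i$ is labeled bijectively with $I_{|E(G_i)|}$, and that all vertices of $G$ have total weight $0$. Then $G$ is supermagic. In particular, this holds if every $G_i$ is supermagic.
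\item[(2)] A disjoint union of graphs having shiftable zero-sum labelings has a shiftable zero-sum labeling.
\end{itemize}
\end{lem}

\begin{proof}
(1) Translate the $r$ sets of labels so that they partition $[1,|E(G)|]$. Since each $G_i$ is regular and spanning, all weights change by the same amount.

(2) If $g_1$ and $g_2$ label two graphs, the first having $q$ edges, use $g_1$ and $g_2\pm\frac q2$. Then apply induction.
\end{proof}

To display a labeling $g$ of $\T(m,n)$ we give two $m\times n$ arrays $H$ and $V$. The cell $(i,j)$ of $H$ contains \emph{twice} the label of the edge $(i,j)(i,j+1)$, and that of $V$ contains twice the label of $(i,j)(i+1,j)$.

\section{The case $m,n$ even}\label{ee}

We begin by describing the blocks used throughout the paper.

A \emph{signed trail} is a trail $(v_0,\ldots,v_L)$ together with alternating signs $\eps_0,\ldots,\eps_L$. The sign $\eps_t$ belongs to the occurrence $v_t$, so a repeated vertex may receive both signs. We indicate $\eps_0$ by a superscript on $v_0$. The occurrences $v_1,\ldots,v_{L-1}$ are called \emph{inner}. Each edge of a signed trail is directed from its positive end to its negative end.

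\begin{defi}
A \emph{block} is a pair of edge-disjoint signed trails with the same length, the same first vertex, the same last vertex, and opposite first signs. A family of signed trails is \emph{neutral} if every vertex has equally many positive and negative inner occurrences in the family.
\end{defi}

\begin{lem}\label{blocks}
Suppose that the edges of a graph $G$ are partitioned into blocks whose trails form a neutral family. Then $G$ has a shiftable zero-sum labeling.
\end{lem}

\begin{proof}
Take a block whose trails have length $L$, and an integer $x\geq0$. On both trails give the edge $v_{t-1}v_t$ the label $\eps_{t-1}\left(x+t-\frac12\right)$. The two trails have opposite signs in each position, so the block uses each of the labels $\pm\left(x+t-\frac12\right)$, $t\in[1,L]$, once.

The two first edges have opposite labels and meet at the first vertex. The same holds for the two last edges at the last vertex. At an inner occurrence $v_t$, the two consecutive edges have labels of opposite signs, whose sum is
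$$\eps_{t-1}\left(x+t-\tfrac12\right)+\eps_t\left(x+t+\tfrac12\right)=\eps_t .$$
This does not depend on $x$.

If the trails of the blocks have lengths $L_1,L_2,\ldots$, take $x=0,L_1,L_1+L_2,\ldots$. We obtain a bijection onto $I_{|E(G)|}$. The weight of a vertex is the sum of the signs of its inner occurrences, which is $0$. The edges at each vertex have been grouped into pairs with labels of opposite signs, so the labeling is shiftable.
\end{proof}

The even case is due to Ivan\v{c}o \cite{Iv}. We include it because we need a shiftable labeling.

\begin{prop}\label{p:ee}
If $m,n\geq4$ are even, then $\T(m,n)$ has a shiftable zero-sum labeling.
\end{prop}

\begin{proof}
For every $(i,j)$ with $i+j$ even, take the block
$$\big((i,j)^+,\,(i,j+1),\,(i+1,j+1)\big),\qquad \big((i,j)^-,\,(i+1,j),\,(i+1,j+1)\big).$$
These blocks are the black squares of a chessboard, so they partition the edges. A vertex $(i,j)$ with $i+j$ even has no inner occurrence. A vertex $(i,j)$ with $i+j$ odd is negative in the block starting at $(i,j-1)$ and positive in the block starting at $(i-1,j)$. Now apply Lemma \ref{blocks}.
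\end{proof}

\section{The case $m,n$ odd}\label{oo}

In this section we cover the torus with a single block. We allow the two trails to have different lengths at first, and we correct the difference while adding rows.

\begin{defi}
A \emph{split} of $\T(m,n)$ is a neutral pair $(P,Q)$ of closed signed trails which partition the edges and have the same first vertex and opposite first signs. Its \emph{excess} is $\frac12(|P|-mn)$.
\end{defi}

Since $|P|+|Q|=2mn$, a split of excess $0$ is a block, and Lemma \ref{blocks} applies to it.

Fix a split $(P,Q)$ and a cut $i$. Let $e_j$ be the edge of this cut in column $j$. Put $\rho_j=+$ if $e_j$ is directed from row $i$ to row $i+1$, and $\rho_j=-$ otherwise. Suppose that $\rho_j=\rho_{j+1}$ for at least one $j\in\Z_n$, and break the cyclic sequence of columns between $j$ and $j+1$ for every such $j$. We call the resulting intervals \emph{runs}. Along a run the signs $\rho_j$ alternate.

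The \emph{forward rule} assigns a run $[h+1,h']$ to the edge $e_h$, and the \emph{backward rule} assigns it to $e_{h'+1}$. For either rule, let
$$w=|\{j: e_j\in P\}|+(\text{total length of the runs assigned to edges of }P).$$
We call $w-n$ the forward, respectively backward, \emph{gain} of the cut.

\begin{lem}\label{insert}
Suppose that a split of $\T(m,n)$ has excess $e$, and that $\beta_1,\ldots,\beta_r$ are gains of some of its cuts. Let $k_1,\ldots,k_r\geq0$ be integers with sum $k$. Then $\T(m+2k,n)$ has a split of excess $e+k_1\beta_1+\cdots+k_r\beta_r$.
\end{lem}

\begin{proof}
We first insert two rows in one cut. Reflecting the columns exchanges the two rules, so we may use the forward one. Write $e_j=p_jq_j$, with $p_j$ in row $i$. Between rows $i$ and $i+1$ insert two rows $(a_j)$ and $(b_j)$, in this order.

If $j$ is not the last element of its run, replace $e_j$ with
$$(p_j,\,a_j,\,b_j,\,q_j).$$
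If $h$ is the last element of its run and the following run is $[h+1,h']$, replace $e_h$ with
\begin{equation}\label{wave}
(p_h,\,a_h,\,a_{h+1},\ldots,a_{h'},\,b_{h'},\,b_{h'-1},\ldots,b_h,\,q_h).
\end{equation}
When there is only one run we have $h'=h+n$, and \eqref{wave} goes once around each new row.

Every new edge is used exactly once. This is clear for $p_ja_j$ and $b_jq_j$. The edges $a_{j-1}a_j$ and $b_{j-1}b_j$ lie on the trail \eqref{wave} of the run containing $j$. The edge $a_jb_j$ lies on the same trail if $j$ ends its run, and on the replacement of $e_j$ otherwise.

All replacements have odd length, so the old occurrences keep their signs. In particular, $p_j$ has sign $\rho_j$ in the replacement of $e_j$. There $a_j$ occurs next to $p_j$ with sign $-\rho_j$, and $b_j$ occurs next to $q_j$ with sign $\rho_j$.

The other occurrences of $a_j$ and $b_j$ are in \eqref{wave}, where $j\in[h+1,h']$. Since $\rho_{h+1}=\rho_h$ and the signs alternate along the run, we have $\rho_j=(-1)^{j-h-1}\rho_h$. Now $a_j$ comes $j-h+1$ steps after $p_h$, so it has sign $\rho_j$. The vertex $b_j$ comes $2(h'-j)+1$ steps later, so it has sign $-\rho_j$. Hence we have a split of $\T(m+2,n)$.

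Each replacement adds $2$ to the length of its trail, and \eqref{wave} adds a further $2(h'-h)$. So $|P|$ increases by $2w$, and the excess increases by $w-n$.

Finally, the edge $p_ja_j$ has the same direction as $e_j$ and lies in the same trail, while the other cuts are untouched. Thus all the original gains are still available, and we can iterate.
\end{proof}

By symmetry, the lemma can also be used to insert columns. We apply it first to some small splits.

\begin{figure}[ht]
\begin{footnotesize}
$$\begin{array}{|c|c|l|}\hline
n=3 & P & 10^+,11,21,01,11,12,02,22,12,10\\
    & Q & 10^-,00,02,01,00,20,21,22,20,10\\\hline
n=5 & P & 10^+,11,01,00,20,21,11,12,02,01,21,22,12,13,14,10\\
    & Q & 10^-,00,04,03,02,22,23,13,03,23,24,04,14,24,20,10\\\hline
n=7 & P & 10^+,11,01,00,20,21,11,12,13,14,04,24,14,15,25,05,15,16,06,26,16,10\\
    & Q & 10^-,00,06,05,04,03,13,23,03,02,01,21,22,12,02,22,23,24,25,26,20,10\\\hline
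n=8 & P & 10^+,00,20,21,01,11,21,22,12,02,22,23,24,04,03,13,23,03,02,01,00,07,27,20,10\\
    & Q & 10^-,11,12,13,14,04,05,25,24,14,15,05,06,07,17,16,26,06,16,15,25,26,27,17,10\\\hline
\end{array}$$
\end{footnotesize}
\caption{Splits of $\T(3,n)$ of excess $0$.}\label{small}
\end{figure}

\begin{lem}\label{narrow}
There is a split of excess $0$ of each of the following graphs:
\begin{itemize}
\item[(1)] $\T(3,n)$, where $n\geq3$ is odd, or $n\geq8$ and $n\equiv2\pmod 6$;
\item[(2)] $\T(m,5)$, where $m\geq3$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
(1) The cases $n=3,5,7,8$ are given in Figure \ref{small}. In each of them consider the three edges between column $n-1$ and column $0$. Those in rows $1$ and $2$ are directed towards column $0$ and lie in different trails. The one in row $0$ has the opposite direction and lies in the same trail as the one in row $2$. So there is a single run, of length $3$. The forward and backward gains are $1,-2$ for $n=3,5,7$, and $-1,2$ for $n=8$. Using the forward gain twice and the backward gain once, we add six columns without changing the excess. This can be done any number of times.

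(2) In the split of $\T(3,5)$, cut $0$ has directions $(+,+,+,-,+)$, and its edges in $P$ are $e_1$ and $e_2$. The forward rule assigns the runs $[0,0]$, $[1,1]$, $[2,4]$ to $e_4$, $e_0$, $e_1$, respectively. So $w=2+3$ and the gain is $0$. Apply Lemma \ref{insert}.
\end{proof}

\begin{ex}
The first split of Figure \ref{small} gives this labeling of $\T(3,3)$:
\begin{footnotesize}
$$H=\begin{array}{|r|r|r|}\hline 7&-5&3\\\hline 1&9&17\\\hline 11&-13&15\\\hline\end{array}\;,\qquad
V=\begin{array}{|r|r|r|}\hline -1&-7&-11\\\hline -17&-3&-15\\\hline -9&5&13\\\hline\end{array}\;.$$
\end{footnotesize}
\end{ex}

For the general constructions we need one more notation. In a trail of $\T(3,n)$, the symbol $(i,j)^\circ$ stands for a \emph{loop}
$$(i,j),\ (i',j),\ (i'',j),\ (i,j)$$
around column $j$. The vertex $(i,j)$ receives both signs in the loop, and the order of $i',i''$ does not affect any sign outside it. We use a loop only when $(i',j)$ and $(i'',j)$ each occur exactly once elsewhere, with opposite signs. We then choose the order so that each of them has, in the loop, the sign opposite to its other one. In this way all three vertices of the column receive each sign once. Moreover, for $(i',j)$ and for $(i'',j)$, the two edges of the column enter the vertex if its sign outside the loop is $+$, and leave it otherwise.

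\begin{lem}\label{seedodd}
For every odd $n\geq7$ there is a split of $\T(3,n)$ of excess $\frac{9-n}{2}$ whose gains include $1$, $2$, $3$ and $3-n$.
\end{lem}

\begin{proof}
Take
\begin{align*}
P&=\big((1,0)^-,(0,0),(0,n-1),\ldots,(0,1),(0,0),(2,0),(2,1)^\circ,(2,2)^\circ,\\
&\qquad (2,3),\ldots,(2,n-1),(2,0),(1,0)\big),\\
Q&=\big((1,0)^+,(1,1),(1,2),(1,3)^\circ,\ldots,(1,n-1)^\circ,(1,0)\big).
\end{align*}
These trails partition the edges, and each of $(0,0)$ and $(2,0)$ receives both signs. Outside the loops, $(0,j)$ has sign $-\sigma_j$ for $j\in[1,n-1]$. The vertex $(1,j)$ has sign $\sigma_j$ for $j=1,2$, and $(2,j)$ has sign $\sigma_j$ for $j\in[3,n-1]$. So all loops are allowed and $(P,Q)$ is a split. Since $|P|=2n+9$, its excess is as stated.

In every cut, the edges of $P$ are $e_0,e_1,e_2$. In cut $0$ we have $\rho_j=\sigma_j$ for $j\in[0,n-1]$, so there is the single run $[0,n-1]$. The forward rule assigns it to $e_{n-1}$ and gives the gain $3-n$. The backward rule assigns it to $e_0$ and gives the gain $3$.

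In cut $1$ we have $(\rho_0,\rho_1,\rho_2)=(+,+,-)$ and $\rho_j=\sigma_j$ for $j\in[3,n-1]$. The runs are $[0,0]$, $[1,2]$, $[3,n-1]$. The forward rule assigns them to $e_{n-1},e_0,e_2$, so $w=3+2+(n-3)$ and the gain is $2$. The backward rule assigns them to $e_1,e_3,e_0$, so $w=3+1+(n-3)$ and the gain is $1$.
\end{proof}

\begin{prop}\label{p:oo}
If $m,n\geq3$ are odd, then $\T(m,n)$ has a shiftable zero-sum labeling.
\end{prop}

\begin{proof}
By Lemma \ref{blocks} it suffices to find a split of excess $0$. By symmetry and Lemma \ref{narrow}, we may assume $m\geq n\geq7$. Write $m=3+2k$, so that $k\geq\frac{n-3}{2}$.

Apply Lemma \ref{insert} to the split of Lemma \ref{seedodd}, using the gain $3-n$ exactly $q$ times. The other $k-q$ gains are taken from $\{1,2,3\}$ and must add up to
$$S_q=\frac{n-9}{2}+q(n-3).$$
This is possible whenever $k-q\leq S_q\leq3(k-q)$.

Let $q\geq1$ be the least integer such that $k-q\leq S_q$. If $q=1$, then $S_1=\frac{3n-15}{2}\leq3(k-1)$. If $q\geq2$, minimality gives $k-q\geq S_{q-1}$. Since $2S_{q-1}\geq 3n-15\geq n-3$, we get
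$$3(k-q)\geq 3S_{q-1}\geq S_{q-1}+n-3=S_q.$$
In both cases $S_q>0$, so $q<k$, and the result follows.
\end{proof}

\section{The case $m$ odd and $n$ even}\label{oe}

For $n\geq6$ we follow the strategy of the previous section, starting from a family of splits with two parameters. The case $n=4$ needs two blocks, and three small graphs are labeled directly.

\begin{lem}\label{seedeven}
Let $n=2\nu$, and let $a,c$ be integers such that
\begin{equation}\label{range}
a\geq1,\qquad c\geq0,\qquad a+c\leq\nu-2.
\end{equation}
There is a split of $\T(3,n)$ of excess $3a-\nu-2c-1$ whose gains include
$$\beta_1=2a-2c-1,\qquad \beta_2=2a+2,\qquad\beta_3=2a-2\nu,\qquad\beta_4=2a+1-2\nu.$$
\end{lem}

\begin{proof}
Put $u=n-2c-2$. Then $u$ is even and $2a+2\leq u\leq n-2$. Take
\begin{align*}
P&=\big((2,0)^+,(2,1)^\circ,\ldots,(2,2a)^\circ,(2,2a+1),\ldots,(2,u),\\
&\qquad (0,u),(0,u-1),\ldots,(0,0),(2,0)\big),\\
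Q&=\big((2,0)^-,(1,0),(1,1),\ldots,(1,2a),(1,2a+1)^\circ,\ldots,(1,u-1)^\circ,(1,u),\\
&\qquad (0,u),(0,u+1),\ldots,(0,n-1),(0,0),(1,0),(1,n-1)^\circ,\ldots,(1,u+1)^\circ,(1,u),\\
&\qquad (2,u),(2,u+1),\ldots,(2,n-1),(2,0)\big).
\end{align*}
These trails partition the edges.

Consider the columns $j=0,u$. The vertex $(0,j)$ is negative in $P$ and positive in $Q$, the vertex $(2,j)$ is positive in $P$ and negative in $Q$, and $(1,j)$ receives both signs in $Q$. In these two columns $\rho_j=+$ in all cuts, and only the edge of cut $2$ belongs to $P$.

For the other columns, the following table gives the signs outside the loops and the resulting directions $\rho_j$.
$$\begin{array}{|c|ccc|ccc|}\hline
 & (0,j) & (1,j) & (2,j) & \text{cut }0 & \text{cut }1 & \text{cut }2\\\hline
1\leq j\leq 2a & -\sigma_j & \sigma_j & \text{loop of }P & \sigma_j & -\sigma_j & -\sigma_j\\
2a<j<u & -\sigma_j & \text{loop of }Q & \sigma_j & \sigma_j & \sigma_j & -\sigma_j\\
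u<j<n & \sigma_j & \text{loop of }Q & -\sigma_j & -\sigma_j & -\sigma_j & \sigma_j\\\hline
\end{array}$$
Thus all loops are allowed and $(P,Q)$ is a split. We have $|P|=2u+2+6a$, which gives the stated excess.

Cut $2$ has $2a+2$ edges in $P$, and its runs are $[1,u-1]$ and $[u,n]$. The forward rule assigns them to $e_0\in P$ and $e_{u-1}\in Q$. So the gain is $2a+2+(u-1)-n=\beta_1$. The backward rule assigns them to $e_u$ and $e_1$, both in $P$, and gives $\beta_2$.

Cut $0$ has $2a$ edges in $P$, and its runs are $[0,u]$ and $[u+1,n-1]$. The forward rule assigns them to $e_{n-1}$ and $e_u$, both in $Q$, and gives $\beta_3$.

Cut $1$ has $2a$ edges in $P$, and its runs are $[0,0]$, $[1,2a]$, $[2a+1,u]$ and $[u+1,n-1]$. The backward rule assigns them to $e_1,e_{2a+1},e_{u+1},e_0$. Only the first of these edges is in $P$, so the gain is $\beta_4$.
\end{proof}

\begin{ex}
For $n=6$, $a=1$ and $c=0$ we obtain
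\begin{align*}
P&=(20^+,21,11,01,21,22,02,12,22,23,24,04,03,02,01,00,20),\\
Q&=(20^-,10,11,12,13,23,03,13,14,04,05,00,10,15,25,05,15,14,24,25,20).
\end{align*}
The excess is $-1$ and $\beta_1=1$. So one insertion in cut $2$ produces two trails of length $30$, which form a block covering $\T(5,6)$.
\end{ex}

\begin{lem}\label{wide}
Let $m\geq3$ be odd and $n\geq6$ be even, with $(m,n)\neq(3,6)$. Then $\T(m,n)$ has a split of excess $0$.
\end{lem}

\begin{proof}
Write $m=3+2k$ and $n=2\nu$. Take a split as in Lemma \ref{seedeven}, and use the gain $\beta_i$ exactly $k_i$ times, where $k_1+k_2+k_3+k_4=k$. Set $q=k_3+k_4$. By Lemma \ref{insert}, the final excess is $0$ if and only if
\begin{equation}\label{eq}
ma=(2q+1)\nu+1+2c+(2c+1)k_1-2k_2-k_4.
\end{equation}
So we look for a solution of \eqref{eq} that satisfies \eqref{range}. Such a solution for $(m,\nu)$ gives one for $(m,\nu+m)$: replace $a$ with $a+2q+1$, and note that $2q+1\leq m$.

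Suppose first that $k\geq3$. Choose
$$c=0,\qquad q=\max\{2,\lfloor k/2\rfloor-1\},\qquad p=k-q,$$
so that $m=2p+2q+3$. Define $a$ and $t$ by
$$(2q+1)\nu+1+p=ma+t,\qquad 0\leq t<m.$$
Since $\nu\geq3$ and $p\leq q+3$, the left-hand side is at least $6q+4+p\geq m$. Hence $a\geq1$. The inequality $a\leq\nu-2$ is equivalent to $(2p+2)\nu>3p+2q+4$. This holds because $\nu\geq3$ and either $p\geq q$ or $(p,q)=(1,2)$.

If $t\leq3p+q$, put
$$k_2=\min\{p,\lfloor t/3\rfloor\},\qquad k_4=t-3k_2,\qquad k_1=p-k_2,\qquad k_3=q-k_4.$$
These integers are nonnegative, as $q\geq2$, and they satisfy \eqref{eq}.

When $k\geq6$ we have $p\geq q+2$, so $3p+q\geq m-1$ and the condition on $t$ always holds. When $k=3,4,5$ we have $q=2$ and $3p+q=5,8,11$, respectively. Then the condition fails only in the following cases:
$$m=9,\ \nu\equiv1,3,8\!\!\pmod 9;\qquad m=11,\ \nu\equiv8,10\!\!\pmod{11};\qquad m=13,\ \nu\equiv12\!\!\pmod{13}.$$
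Figure \ref{sol} gives a solution for the least $\nu\geq3$ in each of these classes. It does the same for every residue class when $m=5,7$.

For $m=3$, Figure \ref{sol} covers all $\nu\geq5$ with $\nu\not\equiv1\pmod3$. The value $\nu=3$ is excluded, and the case $\nu\equiv1\pmod 3$ is contained in Lemma \ref{narrow}(1).
\end{proof}

\begin{figure}[ht]
\begin{footnotesize}
$$\begin{array}{|cc|cc|c|}\hline
m&\nu&a&c&(k_1,k_2,k_3,k_4)\\\hline
3&5&2&0&(0,0,0,0)\\
3&6&3&1&(0,0,0,0)\\
5&3&1&0&(1,0,0,0)\\
5&4&1&1&(0,1,0,0)\\
5&5&3&0&(0,0,0,1)\\
5&6&1&0&(0,1,0,0)\\
5&7&2&2&(0,1,0,0)\\
7&3&1&0&(0,1,0,1)\\
7&4&1&0&(2,0,0,0)\\
7&5&2&0&(0,1,1,0)\\\hline
\end{array}\qquad
\begin{array}{|cc|cc|c|}\hline
m&\nu&a&c&(k_1,k_2,k_3,k_4)\\\hline
7&6&1&2&(0,2,0,0)\\
7&7&1&0&(1,1,0,0)\\
7&8&1&1&(0,2,0,0)\\
7&9&4&0&(1,0,0,1)\\
9&3&1&0&(1,1,1,0)\\
9&8&1&0&(2,1,0,0)\\
9&10&3&0&(0,2,1,0)\\
11&8&2&0&(1,2,1,0)\\
11&10&3&0&(3,0,0,1)\\
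13&12&6&0&(0,2,0,3)\\\hline
\end{array}$$
\end{footnotesize}
\caption{Solutions of \eqref{eq} satisfying \eqref{range}.}\label{sol}
\end{figure}

We now turn to a factor $C_4$. It is convenient to exchange rows and columns.

\begin{lem}\label{four}
For every odd $n\geq7$, the edges of $\T(4,n)$ can be partitioned into two blocks whose trails form a neutral family.
\end{lem}

\begin{proof}
The first block consists of the following trails of length $n+2$:
\begin{align*}
P&=\big((0,0)^-,(0,1),\ldots,(0,n-3),(3,n-3),(3,n-2),(3,n-1),(3,0),(0,0)\big),\\
Q&=\big((0,0)^+,(0,n-1),(0,n-2),(1,n-2),(1,n-3),\ldots,(1,0),(0,0)\big).
\end{align*}
Write $\{i_1i_2\cdots\}_j$ for the sequence $(i_1,j),(i_2,j),\ldots$. For $j\in[1,n-4]$ put
$$A_j=\{2103\}_j,\quad B_j=\{32\}_j\quad (j\text{ odd}),\qquad\qquad A_j=\{3012\}_j,\quad B_j=\{23\}_j\quad (j\text{ even}).$$
The edges outside $P$ and $Q$ form the closed trail
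\begin{align*}
W=\big(&\{2\}_0,\ A_1,\ldots,A_{n-4},\ \{3210\}_{n-3},\ \{0321\}_{n-2},\ \{1032\}_{n-1},\\
&\{23\}_0,\ B_1,\ldots,B_{n-4},\ \{2\}_{n-3},\ \{2\}_{n-2},\ \{21\}_{n-1},\ \{12\}_0\big),
\end{align*}
of length $6n-4$. Number its positions modulo $6n-4$, starting from $0$, and give position $t$ the sign $\sigma_t$. The sequence $A_j$ occupies the positions $4j-3,\ldots,4j$, and $B_j$ occupies $4n-3+2j$ and $4n-2+2j$.

We check that every vertex other than $(0,0)$ receives each sign once. Let $j\in[1,n-4]$. The vertices $(0,j)$ and $(1,j)$ have signs $\sigma_j$ and $-\sigma_j$ in $A_j$, and the opposite signs in $P$ and $Q$, respectively. Each of $(2,j)$ and $(3,j)$ has opposite signs in $A_j$ and $B_j$. For the other four columns, we list the rows visited together with their signs:
$$\begin{array}{|c|l|l|l|}\hline
\text{column} & W & P & Q\\\hline
n-3 & 3^-,2^+,1^-,0^+,2^- & 0^-,3^+ & 1^+\\
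n-2 & 0^-,3^+,2^-,1^+,2^+ & 3^- & 0^+,1^-\\
n-1 & 1^-,0^+,3^-,2^+,2^-,1^+ & 3^+ & 0^-\\
0 & 2^+,2^-,3^+,1^- & 3^- & 1^+\\\hline
\end{array}$$

Now take $j=\frac{n-1}{2}$, which is at most $n-4$. The last vertex of $A_j$ is also the first vertex of $B_j$. Its two positions in $W$ differ by $4n-3-2j=3n-2$, which is odd and is half the length of $W$. Cutting $W$ at these positions gives two closed trails of equal length with opposite first signs. They form the second block.
\end{proof}

\begin{prop}\label{p:oe}
If $m\geq3$ is odd and $n\geq4$ is even, then $\T(m,n)$ has a shiftable zero-sum labeling.
\end{prop}

\begin{proof}
Lemmas \ref{blocks}, \ref{wide} and \ref{four} cover all cases except $(m,n)=(3,4),(5,4),(3,6)$. Labelings for these are shown in Figure \ref{spor}. In each case the entries are $\pm1,\pm3,\ldots,\pm(2mn-1)$, and for all $(i,j)$ the four entries $H_{i,j-1},H_{i,j},V_{i-1,j},V_{i,j}$ sum to zero, with two of them positive.
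\end{proof}

\begin{figure}[ht]
\begin{footnotesize}
$$\begin{array}{ll}
H=\begin{array}{|r|r|r|r|}\hline 23&3&1&21\\\hline 19&9&13&7\\\hline 17&15&5&11\\\hline\end{array}
&V=\begin{array}{|r|r|r|r|}\hline -21&-11&-3&-13\\\hline -5&-17&-19&-7\\\hline -23&-15&-1&-9\\\hline\end{array}\\[22pt]
H=\begin{array}{|r|r|r|r|}\hline 39&3&1&37\\\hline 9&29&7&35\\\hline 31&11&33&5\\\hline 21&15&27&17\\\hline 25&23&13&19\\\hline\end{array}
&V=\begin{array}{|r|r|r|r|}\hline -39&-13&-1&-27\\\hline -5&-25&-35&-15\\\hline -31&-17&-9&-23\\\hline -7&-19&-33&-21\\\hline -37&-29&-3&-11\\\hline\end{array}\\[32pt]
H=\begin{array}{|r|r|r|r|r|r|}\hline 3&-7&19&33&11&-5\\\hline 23&31&9&-1&1&-9\\\hline 7&-3&5&-11&21&35\\\hline\end{array}
&V=\begin{array}{|r|r|r|r|r|r|}\hline 15&-23&-25&-33&-17&29\\\hline -29&-31&-15&25&17&-21\\\hline -13&27&13&-19&-27&-35\\\hline\end{array}
\end{array}$$
\end{footnotesize}
\caption{Shiftable zero-sum labelings of $\T(3,4)$, $\T(5,4)$ and $\T(3,6)$.}\label{spor}
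\end{figure}

\section{The case of three or more factors}\label{more}

An even number of cycles can be handled in pairs. For an odd number we need two further constructions, both based on the classical Kotzig array with three rows (see \cite{W}). We recall it in a form suited to odd cycles.

Let $q$ be odd. For $w\in\Z_q$, let $\langle w\rangle$ be its representative in $I_q$. Put $h=\frac{q+1}{2}$, and define the bijections $\lambda_q,\mu_q:\Z_q\to I_q$ by $\lambda_q(w)=\langle hw\rangle$ and $\mu_q(w)=\langle w+h\rangle$. Then
\begin{equation}\label{kotzig}
\lambda_q(w)+\lambda_q(w+1)=\mu_q(w)\qquad\text{for all }w\in\Z_q.
\end{equation}
Indeed, if $x=\lambda_q(w)$, the left-hand side is $2x+h$ for $x<0$ and $2x+h-q$ for $x\geq0$. In both cases it lies in $I_q$ and is congruent to $w+h$. In particular, there are three bijections $\alpha,\beta,\gamma$ from any $q$-set onto $I_q$ such that $\alpha+\beta+\gamma=0$, and $\gamma$ can be prescribed. We call them a \emph{Kotzig triple} of order $q$.

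\begin{lem}\label{evencycle}
Let $G$ be a supermagic $4r$-regular graph, where $r\geq1$, and let $c\geq4$ be even. Then $G\cp C_c$ is supermagic.
\end{lem}

\begin{proof}
Let $g$ be a zero-sum labeling of $G$, let $F_1,\ldots,F_{2r}$ be a $2$-factorization of $G$, and let $t:V(G)\to I_{|V(G)|}$ be a bijection. For $j\in[0,c-1]$ put $p_j=j-\frac{c-1}{2}$.

Take a Kotzig triple of order $c-1$ on $[1,c-1]$ with $\gamma(j)=j-\frac c2$. Define bijections $\kappa_i:[0,c-1]\to I_c$ as follows. Put
$$\kappa_1(0)=-\kappa_2(0)=-\tfrac{c-1}{2},\qquad \kappa_1(j)=\alpha(j)+\tfrac12,\quad \kappa_2(j)=\beta(j)-\tfrac12\quad (j\geq1),$$
and $\kappa_i(j)=\sigma_ip_j$ for $i\geq3$. The sum $p_{j-1}+p_j$, with indices modulo $c$, is $0$ for $j=0$ and is $2j-c$ otherwise. Hence
$$p_{j-1}+p_j+2\sum_{i=1}^{2r}\kappa_i(j)=0\qquad\text{for all }j.$$

Label the copy of $e\in F_i$ in layer $j$ with $c\,g(e)+\kappa_i(j)$. Label the edge $(v,j)(v,j+1)$ with $c\,\sigma_jt(v)+p_j$. The two kinds of edges form regular spanning subgraphs, labeled bijectively with $I_{c|E(G)|}$ and $I_{c|V(G)|}$. At the vertex $(v,j)$ the terms containing $g$ cancel, and so do those containing $t$, because $c$ is even. The remaining terms sum to zero by the identity above. Apply Lemma \ref{union}(1).
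\end{proof}

\begin{lem}\label{top}
For every odd $c\geq3$ there are maps $X,Y,Z:\Z_c\to I_{3c}$, whose $3c$ values are distinct, such that
$$2X(z)+2Y(z)+Z(z-1)+Z(z)=0\qquad\text{for all }z\in\Z_c.$$
\end{lem}

\begin{proof}
Write $c=2k+1$ and put $Z=2\lambda_c$. Its values are the even integers in $[-2k,2k]$. By \eqref{kotzig}, we need $X(z)+Y(z)=-\mu_c(z-1)$. So it suffices to partition the other elements of $[-3k-1,3k+1]$ into pairs whose sums are $-k,\ldots,k$.

Let $r$ be the odd element of $\{k,k+1\}$, and let $s$ be the even one. The elements to be paired are the odd integers in $[1-2r,2r-1]$ and the integers with absolute value in $[3k+2-s,3k+1]$. Using a Kotzig triple of order $r$, pair the former as
$$\{r+2\alpha(w),\ -r+2\beta(w)\}.$$
The sums $-2\gamma(w)$ are the even integers in $[1-r,r-1]$. Pair the latter as
$$\{3k+2-s+i,\ -3k-1+i\},\qquad i\in[0,s-1].$$
The sums $2i+1-s$ are the odd integers in $[1-s,s-1]$. Together these sums are exactly $-k,\ldots,k$.
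\end{proof}

\begin{lem}\label{three}
If $a,b,c\geq3$ are odd, then $C_a\cp C_b\cp C_c$ is supermagic.
\end{lem}

\begin{proof}
We may assume $a,b\leq c$. We denote by $E_1(x,y,z)$, $E_2(x,y,z)$, $E_3(x,y,z)$ the edges that join $(x,y,z)$ to $(x+1,y,z)$, $(x,y+1,z)$, $(x,y,z+1)$, respectively. We construct three functions on the edges, each giving weight $0$ to every vertex, and use them as the digits of the label.

Since $c\geq a$ and both are odd, there is a map $\theta:\Z_c\to\Z_a$ with $\theta(z)-\theta(z-1)=\pm1$ for all $z$: take $\frac{c+a}{2}$ steps $+1$ and $\frac{c-a}{2}$ steps $-1$. Define $\eta(z)\in\Z_a$ by $\{\theta(z-1),\theta(z)\}=\{\eta(z),\eta(z)+1\}$. Let $\varphi_1$ take on $E_1,E_2,E_3$ at $(x,y,z)$ the values
$$\lambda_a(x+\eta(z)+1),\qquad -\mu_a(x+\eta(z)),\qquad \lambda_a(x+\theta(z)),$$
respectively. Consider the vertex $(x,y,z)$ and put $s=\mu_a(x+\eta(z))$. By \eqref{kotzig}, its two edges in the first direction contribute $s$, and so do its two edges in the third direction. Those in the second direction contribute $-2s$. So its weight is $0$. Moreover, once the direction and $z$ are fixed, $\varphi_1$ depends only on $x$ and is a bijection from $\Z_a$ onto $I_a$.

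Exchanging the first two factors, we obtain a function $\varphi_2$ with zero weights which, once the direction and $z$ are fixed, depends only on $y$ and is a bijection from $\Z_b$ onto $I_b$. Finally, let $\varphi_3$ take on $E_1,E_2,E_3$ the values $X(z),Y(z),Z(z)$ of Lemma \ref{top}. It also has zero weights.

The value of $\varphi_3$ determines the direction of an edge and its coordinate $z$. Then $\varphi_2$ determines $y$, and $\varphi_1$ determines $x$. Therefore $ab\,\varphi_3+a\,\varphi_2+\varphi_1$ is a bijection onto $I_{3abc}$, and it is a zero-sum labeling.
\end{proof}

\begin{prop}\label{p:d}
The Cartesian product of any $d\geq2$ cycles is supermagic.
\end{prop}

\begin{proof}
The edges coming from two given factors form a spanning subgraph that is a disjoint union of toroidal grids. It is supermagic by Theorem \ref{main}(1). If $d$ is even, group the factors in pairs and apply Lemma \ref{union}(1).

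Suppose that $d$ is odd. If some factor is an even cycle, the product of the others is supermagic and has degree $2(d-1)\equiv0\pmod4$. So Lemma \ref{evencycle} applies.

If all factors are odd cycles, the edges coming from the first three form an odd number $s$ of copies of a graph as in Lemma \ref{three}. Let $g$ be a zero-sum labeling of this graph, and take a Kotzig triple of order $s$ on the set of copies. In the copy $w$, label an edge $e$ with $s\,g(e)+\alpha(w)$, $s\,g(e)+\beta(w)$ or $s\,g(e)+\gamma(w)$, according to its direction. This is a zero-sum labeling of the union of the copies. Group the remaining $d-3$ factors in pairs and apply Lemma \ref{union}(1) again.
\end{proof}

\section{Conclusions}

All our labelings are explicit. For $\T(m,n)$, adding $mn+\frac12$ to the centered labels gives a supermagic labeling with constant $4mn+2$. Its reduction modulo $2mn$ is a $\Z_{2mn}$-valued labeling, so the theorem of \cite{FM} is recovered as well. Since the centered labelings are shiftable, a toroidal grid can be added as a new component to any $4$-regular graph with a shiftable zero-sum labeling, and the result is again supermagic.

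Lemma \ref{blocks} is valid for arbitrary graphs, whereas Lemma \ref{insert} uses the straight cuts of the torus. Two natural questions are therefore left open by this paper. The first is which $4$-regular circulant graphs are supermagic; the graph $K_5$ is not, see \cite{St}. The second is whether the Cartesian product of two connected regular graphs of different positive even degrees is always supermagic.

\end{document}
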